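\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Xb}{\overline X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the monodromy of exponential sums over smooth affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the geometric monodromy group of the sums $\sum_{x\in X}\psi(a\cdot x)$, as a family in $a$, for a fixed smooth affine variety $X$ transversal to the hyperplane at infinity, under the usual separability hypothesis of Lefschetz theory. The dimension and the codimension are arbitrary, and $X$ need not be general. The group is finite exactly when the hyperplane sections have no vanishing cohomology, and otherwise its identity component is $\mathrm{SL}$, $\mathrm{Sp}$ or $\mathrm{SO}$. This gives a Sato-Tate law which is uniform in the characteristic. We also treat the mixed sums $\sum_x\chi(f(x))\psi(a\cdot x)$ in several variables.
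\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $k$ of odd characteristic $p$ and cardinality $q$, and a nontrivial additive character $\psi$ of $k$. For a closed subvariety $X$ of $\mathbb A^n$ with $n\geq 2$, consider the sums
$$S(a)=\sum_{x\in X(k)}\psi(a\cdot x),\qquad a\cdot x=a_1x_1+\cdots+a_nx_n,\quad a\in k^n.$$
They appear whenever Poisson summation is applied to the solutions of a system of congruences. We assume throughout that the closure $\Xb$ of $X$ in $\mathbb P^n$ is smooth and geometrically connected of dimension $m$, where $1\leq m<n$, and that it is transversal to the hyperplane at infinity $H=\{x_0=0\}$. Put $X_\infty=\Xb\cap H$. Let $D$ be the affine cone over the dual variety of $X_\infty\subset H$, and let $U$ be the complement of $D$ in the space of linear forms. For $a\in U(k)$, Katz \cite[5.1.1]{K1} proves
$$|S(a)|\leq r\,q^{m/2},$$
where $r$ is the class of $\Xb$. By the work of Katz-Laumon \cite{KL}, the numbers $(-1)^mS(a)$ are the Frobenius traces of a lisse sheaf $\cF$ on $U$ of rank $r$, pure of weight $m$. This rank is the $A$-number studied in \cite{K2} and \cite{FK}. The distribution of the $S(a)$ is governed by the geometric monodromy group $G\subset \mathrm{GL}_r$ of $\cF$, and our problem is to compute $G$.

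There are two standard methods, both due to Katz. The first uses local monodromy, and it settles many Fourier transforms in one variable \cite[Chapter 7]{K3}. It has mostly been confined to one-dimensional groups, see the discussion in \cite[Chapter 8]{FFK}. The second computes the fourth moment and applies Larsen's alternative. It works for very general $X$ if the phase runs through a large space of functions, such as all polynomials of degree $\leq 3$ \cite{K5}. For linear phases it works when $X$ is a Sidon set \cite{FFK}, which forces $2m\leq n$. Ebadi \cite{E} has recently carried it out for the particular hypersurface $\sum 1/x_i=\lambda$. On abelian varieties in characteristic $0$, the analogous Tannakian groups are computed by Lawrence-Sawin \cite{LS} for hypersurfaces and by Javanpeykar-Kr\"amer-Lehn-Maculan \cite{JKLM} in large codimension. For hypersurfaces in tori, see \cite{J}. As far as we know, $G$ has not been determined even for an arbitrary smooth surface in $\mathbb A^3$ transversal to $H$.

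We need three definitions. A smooth closed subvariety $Y$ of a projective space is called \emph{admissible} if the map from its conormal variety to the dual projective space is generically unramified. In characteristic $0$, this only says that the dual variety is a hypersurface, and the property then passes to almost all reductions. If $\Xb$ is admissible, the hyperplanes $a\cdot x=cx_0$ tangent to $\Xb$ form a hypersurface of degree $r$ with an equation
$$\Delta(a,c)=c^r-(a\cdot\sigma)\,c^{r-1}+\cdots,\qquad \sigma\in k^n.$$
Next, let
$$b=\dim H^{m-1}(X_{\infty,\bar k},\Ql)-\dim H^{m-1}(\Xb_{\bar k},\Ql)$$
be the dimension of the vanishing cohomology of a hyperplane section. Finally, $X$ is \emph{symmetric} if $X_{\bar k}=v-X_{\bar k}$ for some $v\in\bar k^n$. We shall see that $v$ is then unique, and hence rational over $k$. A translation multiplies each $S(a)$ by a $p$-th root of unity, so in the symmetric case we may assume $X=-X$.

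\begin{theorem}\label{I}
Suppose that $\Xb$ and $X_\infty$ are admissible.

(i) The group $G$ is finite if and only if $b=0$. In this case it is a monomial group.

(ii) If $b>0$ and $X$ is not symmetric, then
$$G=\{g\in \mathrm{GL}_r:\ \det(g)^{e_1e_2}=1\},$$
where $e_1=1$ or $2$ according as $m$ is odd or even, and $e_2=1$ or $p$ according as $\sigma=0$ or $\sigma\neq0$.

(iii) If $b>0$ and $X=-X$, then $G=\mathrm{Sp}_r$ for $m$ odd, and $G=\mathrm O_r$ for $m$ even.
\end{theorem}

For a quadric hypersurface, the $S(a)$ are essentially Sali\'e sums if $n$ is odd and Kloosterman sums if $n$ is even. These illustrate (i) and (iii). In higher degree, the hypotheses reduce to a congruence condition. Recall that a \emph{Deligne polynomial} is one whose degree is prime to $p$ and whose leading form is nonsingular.

\begin{corollary}\label{II}
Let $f$ be a Deligne polynomial of degree $d\geq 3$ in $n\geq 2$ variables. Suppose that $p\nmid d(d-1)$ and that $X=\{f=0\}$ is smooth. Then $r=d(d-1)^{n-1}$, and $G$ is given by Theorem \ref{I} (ii) and (iii).
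\end{corollary}

For example, the surface $x_1^3+x_2^3+x_3^3=\lambda$ has $G=\{g\in\mathrm{GL}_{12}:\det g=\pm1\}$ for all $\lambda\neq0$ and all $p\geq5$.

Let $\mathsf K=\mathrm{SU}(r)$ if $X$ is not symmetric. If $X$ is symmetric, let $\mathsf K=\mathrm{USp}(r)$ for $m$ odd and $\mathsf K=\mathrm O(r)$ for $m$ even.

\begin{theorem}\label{III}
Suppose that $\Xb$ and $X_\infty$ are admissible and $b>0$. For every integer $j\geq0$, we have
$$\frac1{q^n}\sum_{a\in U(k)}\Big|\frac{S(a)}{q^{m/2}}\Big|^{2j}=\int_{\mathsf K}|\Tr g|^{2j}\,dg+O(q^{-1/2}),$$
where $dg$ is the Haar probability measure and the implied constant depends only on $n$, $\deg \Xb$ and $j$. If $X=-X$, then $S(a)$ is real, and the same holds for $(q^{-m/2}S(a))^j$ and $(\Tr g)^j$.
\end{theorem}

Thus $q^{-m/2}|S(a)|$ is asymptotically distributed like $|\Tr g|$. Since the constant does not depend on $p$, this applies over the prime fields to the reductions of a fixed variety over $\mathbb Q$.

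The method also applies to the mixed sums
$$T(a)=\sum_{x\in k^n}\chi(f(x))\psi(a\cdot x),$$
which are estimated in \cite{K6}. Their monodromy in one variable is studied in \cite[7.9]{K3}.

\begin{theorem}\label{IV}
Let $f$, $X$ and $r$ be as in Corollary \ref{II}, and let $\chi$ be a nontrivial multiplicative character of $k$. The numbers $(-1)^nT(a)$ are the Frobenius traces of a lisse sheaf $\cF_\chi$ on $U$ of rank $r$. Let $G_\chi$ be its geometric monodromy group.

(i) If $\chi^2\neq1$ or $X$ is not symmetric, the identity component of $G_\chi$ is $\mathrm{SL}_r$.

(ii) If $\chi^2=1$ and $X=-X$, then $G_\chi=\mathrm{Sp}_r$ for $n+d$ odd, and $G_\chi=\mathrm O_r$ for $n+d$ even.
\end{theorem}

The proofs use no moment computation. We let $a$ degenerate to a general point of $D$, and compare the special fibre with the generic one through the perversity of the Fourier transform (see \cite{KL}, and \cite[Section 2]{FW} for such a comparison). This shows that the local monodromy along $D$ consists of pseudo-reflections. As in \cite[Section 5]{D1} and \cite{BH}, we then study the normal subgroup that they generate. Since affine space is not simply connected in characteristic $p$, this subgroup could a priori be small. The main point is that the quotient of $G$ by it is controlled by the translations preserving $X$. To show that $G$ is infinite, we restrict to a line through the origin and use stationary phase, a device which also appears in \cite{E}.

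Section 1 contains a general criterion for large monodromy. We verify its hypotheses for $\cF$ in Section 2, which gives Theorem \ref{I} and Corollary \ref{II}. Theorem \ref{III} is deduced in Section 3, and Section 4 is devoted to Theorem \ref{IV}.

\section{Criterion for large monodromy}

Choose a prime $\ell\neq p$ and identify $\Ql$ with $\mathbb C$. Write $V=\mathbb A^n$, and let $V^\vee$ be the dual space. For a function $\phi$, let $\cL_\psi(\phi)$ and $\cL_\chi(\phi)$ be the Artin-Schreier and Kummer sheaves, the latter extended by zero. For $v\in V(\bar k)$, put $\cL_v=\cL_\psi(a\cdot v)$, a sheaf on $V^\vee_{\bar k}$.

The Fourier transform $\mathfrak F$ is an equivalence which preserves perversity and purity, and it is unchanged if direct image with compact support is replaced by ordinary direct image (\cite[1.2, 1.3]{L}, \cite[Section 2]{KL}). Suppose $K$ is a simple perverse sheaf on $V_{\bar k}$ and $\mathfrak F(K)$ is generically nonzero. Then $\mathfrak F(K)$ is the intermediate extension of $\cF[n]$, for an irreducible lisse sheaf $\cF$ on a dense open set. The compatibility of $\mathfrak F$ with translations and with Verdier duality $\mathbb D$ gives
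\begin{equation}\label{dict}
\begin{array}{rcl}
\cF\cong\cF\otimes\cL_v&\Longleftrightarrow& K\cong[x\mapsto x-v]^*K,\\
\cF\cong\cF^\vee\otimes\cL_v&\Longleftrightarrow& K\cong[x\mapsto v-x]^*\mathbb DK.
\end{array}
\end{equation}

Let $E=\bar k(a_2/a_1,\ldots,a_n/a_1)$, let $\Omega$ be an algebraic closure of $E$, and let $\alpha=(1,a_2/a_1,\ldots,a_n/a_1)\in V^\vee(E)$. The \emph{generic line} is the morphism
$$\iota:\mathbb A^1_E\to V^\vee_{\bar k},\qquad t\mapsto t\alpha.$$
It identifies the two function fields, with $t=a_1$. So it induces a surjection on fundamental groups, and so does its restriction over any dense open subset. We write $I_0$ and $I_\infty$ for the inertia groups of $\mathbb G_{m,\Omega}$ at $t=0$ and $t=\infty$, and $I_\infty^w$ for the wild part of $I_\infty$.

The next lemma is a special case of Laumon's stationary phase principle. The total dimension of a representation of an inertia group is its dimension plus its Swan conductor.

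\begin{lemma}\label{phase}
Let $P$ be a perverse sheaf on $\mathbb A^1_\Omega$ which is lisse outside distinct points $c_1,\ldots,c_r$. Suppose that $P$ has generic rank $\beta\geq0$, and that inertia at $\infty$ acts on it by scalars through a tame character $\rho$ of finite order. Then $\mathfrak F(P)|_{\mathbb G_m}=\cG[1]$ for a lisse sheaf $\cG$, and we have the following.

(i) The rank of $\cG$ is the sum of the total dimensions of the vanishing cycles of $P$ at the $c_i$. If each of them is $1$, then
$$\cG|_{I_\infty}\cong\bigoplus_{i=1}^r\cL_\psi(c_it)\otimes\rho_i,$$
where $\rho_i$ is tame and has the same order as the character of the vanishing cycles at $c_i$.

(ii) Suppose $P$ has no nonzero constant subobject or quotient. Then $\cG^{I_0}$ has codimension $\beta$, and $I_0$ acts on $\cG/\cG^{I_0}$ by scalars through a tame character of the same order as $\rho$.
\end{lemma}

\begin{proof}
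For the lisseness and (i), see \cite[2.3.1, 2.3.3, 2.5.3]{L}. In (ii), $\mathfrak F(P)$ has no subobject or quotient supported at $0$, so its vanishing cycles at $0$ are $\cG/\cG^{I_0}$. They are obtained from $\rho^{\oplus\beta}$ by the local Fourier transform from $\infty$ to $0$, see \cite[2.3.2, 2.4.3, 2.5.3]{L} or \cite[7.4, 7.5]{K3}.
\end{proof}

A \emph{pseudo-reflection} is an automorphism of a vector space whose fixed vectors form a hyperplane. It may be unipotent.

\begin{theorem}\label{crit}
Let $D\subset V^\vee$ be a hypersurface which is a cone. Let $\cF$ be a geometrically irreducible lisse sheaf of rank $r\geq2$ on $V^\vee-D$, with geometric monodromy group $G$. Suppose the following conditions hold:

(a) The inertia group at each generic point of $D_{\bar k}$ fixes a hyperplane of $\cF$ pointwise.

(b) There is a homogeneous polynomial $\Delta(a,c)$ over $\bar k$, monic and separable in $c$, such that $I^w_\infty$ acts on $\iota^*\cF$ as the sum of the $\cL_\psi(c_it)$, where $c_i$ runs over the roots of $\Delta(\alpha,c)$.

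(c) For $v\neq0$, the sheaves $\cF$ and $\cF\otimes\cL_v$ are not geometrically isomorphic.

\noindent Let $R$ be the closed normal subgroup of $G$ generated by the inertia groups in (a).

(i) Every irreducible representation of $G/R$ is of the form $\cL_v$. In particular $G/R$ is a finite $p$-group.

(ii) The group $R$ acts irreducibly on $\cF$.

(iii) Either $G$ is finite, or its identity component $G^0$ is $\mathrm{SL}_r$, $\mathrm{Sp}_r$ or $\mathrm{SO}_r$.

(iv) If $G$ is infinite and $G^0\neq\mathrm{SL}_r$, then $\cF\cong\cF^\vee\otimes\cL_v$ geometrically for some $v$.
\end{theorem}

\begin{proof}
(i) The zero section gives a decomposition
$$\pi_1(\mathbb A^1_E)=\pi_1(\mathbb A^1_\Omega)\rtimes\mathrm{Aut}(\Omega/E).$$
Since $\iota$ maps this section to a $\bar k$-point, the second factor has trivial image in $\pi_1(V^\vee_{\bar k})$. Hence
\begin{equation}\label{surj}
\pi_1(\mathbb A^1_\Omega)\to\pi_1(V^\vee_{\bar k})\quad\hbox{is surjective.}
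\end{equation}
Let $W$ be an irreducible representation of $G/R$. By Zariski-Nagata purity, it defines a lisse sheaf on all of $V_{\bar k}^\vee$. Its pull-back $W'$ to $\mathbb A^1_\Omega$ is irreducible by (\ref{surj}). As $G$ is reductive, $W$ is a summand of some $\cF^{\otimes i}\otimes(\cF^\vee)^{\otimes j}$. By (b), $I_\infty^w$ acts on $W'$ through characters $\cL_\psi(\gamma t)$ with $\gamma\in\sum\mathbb Zc_i$. In particular the slopes of $W'$ are at most $1$.

Since $\mathfrak F(W')\neq0$, there is $\gamma\in\Omega$ such that $W'\otimes\cL_\psi(-\gamma t)$ has nonzero cohomology with compact support. The Euler characteristic of this sheaf is its rank minus its Swan conductor, which is $\geq0$, and its $H^0_c$ vanishes. So its $H^2_c$ is nonzero, and by irreducibility
$$W'\cong\cL_\psi(\gamma t).$$
Looking at $I^w_\infty$, we get $\gamma\in\sum\mathbb Zc_i$, so $\gamma$ is separable over $E$. Since $W'$ comes from $\mathbb A^1_E$, the element $\gamma$ is fixed by $\mathrm{Aut}(\Omega/E)$. Thus $\gamma\in E$, and $t\gamma$ is a rational function on $V^\vee_{\bar k}$, homogeneous of degree $1$. The $tc_i$ are roots of the monic polynomial $\Delta(a,c)$, so $t\gamma$ is integral over $\bar k[a]$. It is therefore a linear form $a\cdot v$, and $W\cong\cL_v$ by (\ref{surj}). The last assertion follows by decomposing a faithful representation of $G/R$.

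(ii) The restriction of $\cF$ to the normal subgroup $R$ is semisimple. The space $\mathrm{End}_R(\cF)$ is a representation of $G/R$, and hence a sum of characters $\cL_v$. Each of them gives a nonzero map $\cF\otimes\cL_v\to\cF$, so $v=0$ by (c). Therefore $\mathrm{End}_R(\cF)=\mathrm{End}_G(\cF)=\Ql$.

(iii) The group $G^0$ is semisimple by \cite[1.3.9]{D2}. Suppose $G^0\neq1$. The irreducible $G^0$-submodules of $\cF$ all have the same dimension, which is at least $2$ because $G^0$ has no nontrivial character. Let $A$ be one of them. A pseudo-reflection $s\in G$ fixes a nonzero vector of $A$, so $sA\cap A\neq0$ and $sA=A$. Thus $A$ is stable under $R$, and $A=\cF$ by (ii). Moreover $R\neq1$, so $G$ contains a pseudo-reflection. We conclude by the theorem of Kazhdan-Margulis, Gabber and Beukers-Heckman \cite[Theorem 1.4]{K3}: an irreducible semisimple subalgebra of $\mathfrak{gl}_r$ normalized by a pseudo-reflection is $\mathfrak{sl}_r$, $\mathfrak{sp}_r$ or $\mathfrak{so}_r$.

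(iv) Here $r\geq3$, and $G^0$ preserves a nondegenerate bilinear form, unique up to a scalar. The group $G$ acts on this form through a character. As $r\geq3$, the form does not vanish identically on any hyperplane, so the character is trivial on pseudo-reflections. By (i) it is some $\cL_v$.
\end{proof}

\section{Smooth and transversal case}

In this section $\Xb$ and $X_\infty$ are admissible. We use the following facts about an irreducible admissible variety $Y$ (\cite[XVII, Section 3]{SGA7}, \cite{Kl}). Its conormal variety maps birationally onto a hypersurface $Y^\vee$, whose dual is $Y$. If $\dim Y>0$, the section of $Y$ by a general tangent hyperplane has exactly one singular point, which is a nondegenerate double point.

Let $\Delta(a,c)$ be the equation of $\Xb^\vee$, and let $r$ be its degree. The hyperplane $H$ corresponds to $a=0$ and is not tangent to $\Xb$, so we may take $\Delta$ monic in $c$.

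\begin{lemma}\label{dual}
(i) We have $r\geq2$, and $\Delta(\alpha,c)$ is irreducible and separable over $E$.

(ii) If $X_{\bar k}+v=X_{\bar k}$, then $v=0$.
\end{lemma}

\begin{proof}
(i) The dual of a hyperplane is a point, so $r\geq2$. The irreducibility follows from that of $\Xb^\vee$. The function field of the conormal variety is $E'=E[c]/(\Delta(\alpha,c))$. Let $x\in X(E')$ be the point of contact. We have $c=\alpha\cdot x$, and $\alpha\cdot dx=0$ by tangency. So $dc=x\cdot d\alpha$, and the module of differentials of $E'$ over $E$ is zero.

(ii) The translation extends to $\mathbb P^n$ and fixes $H$ pointwise. For $y\in X_\infty$, it therefore preserves the projective tangent space $T_y\Xb$, which is not contained in $H$. If $v\neq0$, it follows that $[0:v]$ lies in $T_y\Xb\cap H=T_yX_\infty$. So $D$ is contained in the hyperplane $a\cdot v=0$. If $m\geq2$, then $X_\infty$ is irreducible, and by biduality it is a point, which is absurd. If $m=1$, then $D$ is a union of $\deg\Xb$ distinct hyperplanes, and $\deg\Xb\geq2$ because a line is not admissible.
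\end{proof}

We denote the roots of $\Delta(\alpha,c)$ in $\Omega$ by $c_1,\ldots,c_r$. Part (i) of the next proposition is known (\cite{K1}, \cite{KL}), and it comes out of the construction needed for the other parts.

\begin{proposition}\label{local}
(i) The restriction of $\mathfrak F(\overline{\mathbb Q}_{\ell,X}[m])$ to $U$ is $\cF[n]$, where $\cF$ is lisse of rank $r$, pure of weight $m$ and geometrically irreducible.

(ii) The sheaf $\cF$ satisfies condition (b) of Theorem \ref{crit}. If $b>0$, then $I_0$ acts on $\iota^*\cF$ unipotently and nontrivially. If $b=0$, then $\iota^*\cF\cong\bigoplus_i\cL_\psi(c_it)$ on $\mathbb G_{m,\Omega}$.

(iii) Let $I$ be the inertia group at a generic point of $D_{\bar k}$. Then $\cF/\cF^I$ has dimension $1$. The group $I$ acts on it trivially if $m$ is odd, and by the character of order $2$ if $m$ is even.
\end{proposition}

\begin{proof}
Let $M$ be the direct image with compact support of $\cL_\psi(a\cdot x)$ under $X\times V^\vee\to V^\vee$. Then $M[m+n]=\mathfrak F(\overline{\mathbb Q}_{\ell,X}[m])$ is perverse, geometrically simple and pure of weight $m+n$. Put $V^\times=V^\vee-\{0\}$, and let
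$$\overline Y\subset\Xb\times V^\times\times\mathbb P^1$$
be defined by $a\cdot x=cx_0$, where $c$ is the coordinate on $\mathbb P^1$. Let $h:\overline Y\to V^\times\times\mathbb P^1$ and $g:\overline Y\to V^\times$ be the projections. Let $Y$ be the open set $c\neq\infty$, and let $\cL$ be the extension by zero of $\cL_\psi(c)$ from $Y$ to $\overline Y$. The part $x_0\neq0$ of $Y$ is $X\times V^\times$. The part $x_0=0$ is the product of a scheme over $V^\times$ with the $c$-line. Since $R\Gamma_c(\mathbb A^1,\cL_\psi)=0$, we get
$$M|_{V^\times}\cong Rg_*\cL.$$

The fibres of $h$ over $c=\infty$ are equal to $X_\infty$, and $h$ is smooth along them. The sheaf $\cL$ is pulled back from $\mathbb P^1$, and any sheaf is universally locally acyclic over a field \cite[Th. finitude, 2.16]{SGA4.5}. So $g$ is locally acyclic for $\cL$ along $c=\infty$. On $Y$ the sheaf $\cL$ is lisse, and $g$ is smooth at $(x,a,c)$ unless
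\begin{equation}\label{sing}
x\in X_\infty\quad\hbox{and the hyperplane $a\cdot x=cx_0$ is tangent to $\Xb$ at $x$.}
\end{equation}
This forces $a\in D$. So $M$ has lisse cohomology on $U$, and by perversity $M|_U=\cF[-m]$ with $\cF$ lisse and pure of weight $m$.

We now restrict to the generic line. Since $\alpha\in U$, the axis of the pencil $\alpha\cdot x=cx_0$ is transversal to $\Xb$. The tangent members are those with $c=c_i$, and they lie over the generic point of $\Xb^\vee$. So the fibre $h_\alpha:\overline Y_\alpha\to\mathbb P^1_\Omega$ of $h$ is a Lefschetz pencil, smooth over $\infty$. By \cite[5.8]{D1} and \cite[4.3]{D2}, the vanishing cycles span a self-dual local system $\mathcal E$ of rank $b$ without invariants, and the $R^ih_{\alpha*}\Ql$ are constant with one exception. If $b>0$, then $R^{m-1}h_{\alpha*}\Ql$ is the sum of a constant sheaf and the middle extension $j_*\mathcal E$, and we put $P=j_*\mathcal E[1]$. If $b=0$, then $R^mh_{\alpha*}\Ql$ is an extension of a constant sheaf by a punctual sheaf $P$, of rank one at each $c_i$. In both cases the vanishing cycles of $P$ at $c_i$ are tame of dimension one.

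The Fourier transform of a constant sheaf vanishes on $\mathbb G_m$, so $\iota^*\cF[1]=\mathfrak F(P)$ on $\mathbb G_{m,\Omega}$. Lemma \ref{phase} with $\rho=1$ and $\beta=b$, together with Lemma \ref{dual} (i), gives (ii) and shows that $\cF$ has rank $r$. As $r>0$, the simple perverse sheaf $M[m+n]$ is the intermediate extension of $\cF[n]$. This proves (i).

For (iii), let $\xi$ be a geometric point over a generic point of $D_{\bar k}$. The hyperplane $\xi\cdot x=0$ of $H$ is tangent to $X_\infty$ at exactly one point $y$. (For $m=1$, this means that it contains $y$.) Dehomogenize near $y$, and choose local coordinates $u,z_1,\ldots,z_{m-1}$ on $\Xb$ with $u=x_0$. Then
$$\xi\cdot x=c_*u+Q(z)+u\,l(u,z)+(\hbox{terms of order}\geq3),$$
where $c_*$ is a constant, $l$ is a linear form and $Q$ is a nondegenerate quadratic form. So $(y,c_*)$ is the only point of $Y_\xi$ satisfying (\ref{sing}). The equation of $Y_\xi$ at this point has quadratic part
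$$Q(z)+u\big(l(u,z)-(c-c_*)\big),$$
which is nondegenerate in $m+1$ variables. The total space $Y$ is smooth at this point, as one sees by differentiating in $a$.

Since $\cL$ is lisse there, Picard-Lefschetz theory \cite[XV, 2.2]{SGA7} applies. The vanishing cycles of $\cL$ form a one-dimensional space $\Phi$ in degree $m$, on which $I$ acts trivially for $m$ odd and by the character of order $2$ for $m$ even. As $g$ is proper, we have an exact sequence
$$0\to H^m(M_\xi)\to\cF\to\Phi\to H^{m+1}(M_\xi)\to0,$$
where $\cF$ stands for the geometric generic fibre. At the generic point of a divisor, the stalk of an intermediate extension is the space of inertia invariants, placed in a single degree \cite[2.1.11]{BBD}. Hence $H^m(M_\xi)=\cF^I$, $H^{m+1}(M_\xi)=0$, and $\cF/\cF^I\cong\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I}]
Conditions (a) and (b) of Theorem \ref{crit} hold by Proposition \ref{local}, and (c) holds by (\ref{dict}) and Lemma \ref{dual} (ii).

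(i) If $b>0$, then $G$ contains a nontrivial unipotent element, so it is infinite. If $b=0$, the closure of the image of $\pi_1(\mathbb G_{m,\Omega})$ is a normal subgroup of $G$ acting by $r$ distinct characters. So $G$ permutes the $r$ eigenlines. Then $G^0$ is a torus, and it is trivial because it is semisimple.

(ii) By Theorem \ref{crit} (iv) and (\ref{dict}), we have $G^0=\mathrm{SL}_r$. It remains to find the order of $\det\cF$. By Proposition \ref{local} (iii), $(\det\cF)^{e_1}$ is trivial on $R$, so it equals some $\cL_w$. On $I^w_\infty$, the character $\det\cF$ is $\cL_\psi(t\sum c_i)=\cL_\psi(t\alpha\cdot\sigma)$. Hence $w=e_1\sigma$, and $(\det\cF)^{e_1}$ has order $e_2$. If $m$ is even, $\det\cF$ takes the value $-1$. So its order is $e_1e_2$ in all cases.

(iii) The fibre $\cF_a$ is an isotypic component of $H^m_c$ of the covering $z^q-z=a\cdot x$ of $X$. The involution $\theta(x,z)=(-x,-z)$ maps it to the component of the inverse character. So
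$$\langle u,w\rangle=\Tr(u\cup\theta^*w)$$
defines a pairing $\cF\otimes\cF\to\Ql(-m)$ over $k$, with $\langle w,u\rangle=(-1)^m\langle u,w\rangle$. It is nondegenerate at the generic point, and hence on $U$, by Poincar\'e duality and the fact that forgetting supports does not change $\mathfrak F$. Thus $G\subset\mathrm{Sp}_r$ for $m$ odd and $G\subset\mathrm O_r$ for $m$ even. By Theorem \ref{crit} (iii), $G^0$ is $\mathrm{Sp}_r$ or $\mathrm{SO}_r$ respectively. For $m$ even, $G$ also contains an element of determinant $-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{II}]
Both $\Xb$ and $X_\infty$ are smooth hypersurfaces of degree $d$. The conormal variety of such a hypersurface $Y$ is $Y$ itself, and it maps to the dual space by forms of degree $d-1$ without common zero. This map is finite, and the product of its degree and the degree of its image is $d(d-1)^{\dim Y}$. This number is prime to $p$, so $Y$ is admissible. We get $r=d(d-1)^{n-1}$. Finally $b$ is the primitive middle Betti number of $X_\infty$, namely
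$$b=\frac{(d-1)^n+(-1)^n(d-1)}d>0.\qedhere$$
\end{proof}

\section{Sato-Tate law}

We now prove Theorem \ref{III}. If $X$ is symmetric, we may assume $X=-X$. Let $\cF'$ be the pull-back of $\cF$ by $a\mapsto-a$. Its traces are the complex conjugates of those of $\cF$, so $\cF'\cong\cF^\vee(-m)$ by purity and irreducibility. The sheaf $\mathcal H=(\cF\otimes\cF^\vee)^{\otimes j}$ is pure of weight $0$, and its trace at $a$ is $|q^{-m/2}S(a)|^{2j}$. By the K\"unneth formula, $H^i_c(U_{\bar k},\mathcal H)$ is a Tate twist of
$$H_c^{i+2jm}\Big((U\times X^{2j})_{\bar k},\ \cL_\psi\big(a\cdot(x^{(1)}+\cdots+x^{(j)}-x^{(j+1)}-\cdots-x^{(2j)})\big)\Big).$$
By \cite[Theorem 12]{K4}, the sum of the dimensions of such groups is bounded in terms of the number of variables and the number and degrees of the polynomials involved. The variety $X_{\bar k}$ is cut out set-theoretically by $n+1$ equations of degree $\leq\deg\Xb$, and $\deg D$ is bounded in terms of $n$ and $\deg\Xb$ by B\'ezout's theorem. So the total Betti number of $\mathcal H$ is bounded in terms of $n$, $\deg\Xb$ and $j$.

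By the trace formula and \cite[3.3.1]{D2}, the groups with $i<2n$ contribute $O(q^{n-1/2})$ to the sum over $U(k)$. The top group is $\mathcal H_G(-n)$, where $\mathcal H_G$ denotes the coinvariants. The arithmetic monodromy group normalizes $G$. For each group in Theorem \ref{I} (ii) and (iii), the normalizer in $\mathrm{GL}_r$ is $\mathbb G_m\cdot G$, and scalars act trivially on $\mathcal H$. So Frobenius acts trivially on $\mathcal H_G$, and the top group contributes
$$q^n\dim\mathcal H_G=q^n\int_{\mathsf K}|\Tr g|^{2j}\,dg.$$

If $X=-X$, the pairing constructed in Section 2 shows that the arithmetic monodromy group of $\cF(m/2)$ is $G$. The same argument then applies to $\mathcal H=\cF(m/2)^{\otimes j}$. The sign $(-1)^m$ is harmless since $-1\in\mathsf K$. This completes the proof of Theorem \ref{III}.

\begin{remark}
By Plancherel's formula and the Cauchy-Schwarz inequality, the sum of $|S(a)|$ over $D(k)$ is $O(q^{n+(m-1)/2})$. On $U(k)$, the numbers $q^{-m/2}|S(a)|$ lie in $[0,r]$. Approximating the absolute value by even polynomials, we obtain
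$$\sum_{a\in k^n}|S(a)|=\Big(\int_{\mathsf K}|\Tr g|\,dg+o(1)\Big)q^{n+m/2}$$
as $q\to\infty$, uniformly for $n$ and $\deg\Xb$ bounded.
\end{remark}

\section{Multiplicatively twisted case}

Let $f$ and $\chi$ be as in Theorem \ref{IV}. The results of Section 2 apply to $X=\{f=0\}$, with $m=n-1$. Put $K=\cL_\chi(f)[n]$. Since $X$ is smooth and $\chi\neq1$, this is a pure and geometrically simple perverse sheaf on $V$. We regard a geometric point $a\neq0$ of $V^\vee$ as a map $V\to\mathbb A^1$, and we write $\eu$ for the Euler characteristic with compact support.

\begin{lemma}\label{tame}
For every geometric point $a\neq0$, the cohomology sheaves of $Ra_!\overline{\mathbb Q}_{\ell,X}$ and of $Ra_!K\otimes\cL_\chi(c^{-d})$ are unramified at $c=\infty$.
\end{lemma}

\begin{proof}
The first complex differs from $Rh_{a*}\Ql$ by a constant complex, and $h_a$ is proper and smooth near $\infty$. For the second, choose coordinates with $a\cdot x=x_1$. Let $F$ be the homogenization of $f$, and put
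$$F_\tau(x_1,\ldots,x_n)=F(\tau x_1,x_1,\ldots,x_n).$$
Then $F_0$ is the leading form of $f$, and $f(c,cy)=c^dF_\tau(1,y)$ for $\tau=1/c$. So for $\tau\neq0$, our complex is a shift of the direct image under $\mathbb P^{n-1}\times\mathbb A^1\to\mathbb A^1$ of the sheaf $\cL_\chi(F_\tau/x_1^d)$, extended by zero across $x_1F_\tau=0$. It suffices to show that this sheaf is locally acyclic along $\tau=0$.

This is clear where $x_1F_\tau=0$ has relative normal crossings. At any other point, the hyperplane $x_1=0$ is tangent to the smooth hypersurface $F_0=0$. In an affine chart with coordinates $(x_1,y')$, write $F_\tau=\phi(y')+x_1w$. The polynomial $\phi$ does not depend on $\tau$, and $w$ is invertible at the point. So $z=x_1w$ and $y'$ are relative \'etale coordinates, in which the sheaf is
$$\cL_\chi\big((\phi(y')+z)/z^d\big)\otimes\cL_\chi(w^d).$$
The first factor is independent of $\tau$ and the second is lisse.
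\end{proof}

\begin{proposition}\label{twist}
(i) We have $\mathfrak F(K)|_U=\cF_\chi[n]$, where $\cF_\chi$ is lisse of rank $r$ and geometrically irreducible. The inertia invariants along each component of $D_{\bar k}$ have codimension exactly $1$.

(ii) The sheaf $\cF_\chi$ satisfies the conditions of Theorem \ref{crit}.

(iii) If $\chi^d=1$, then $I_0$ acts on $\iota^*\cF_\chi$ unipotently and nontrivially. If $\chi^d\neq1$, it acts as the sum of $(d-1)^n$ trivial characters and $(d-1)^{n-1}$ copies of one nontrivial tame character.
\end{proposition}

\begin{proof}
(i) For a complex $C$ on $\mathbb A^1$ which is tame at $\infty$, the Grothendieck-Ogg-Shafarevich formula gives
$$\eu(\mathbb A^1,C\otimes\cL_\psi)=\eu(\mathbb A^1,C)-\mathrm{rank}\,C.$$
A Kummer sheaf has the same Euler characteristic as the constant sheaf on the locus where it is lisse \cite[Section 2]{I}. So $\eu(W,\cL_\chi(f))=1-\eu(W\cap X)$ for any affine subspace $W$ of $V$. Let $a\neq0$, and let $W$ be the geometric generic fibre of $a$. By Lemma \ref{tame},
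$$\eu\big(V,\cL_\chi(f)\otimes\cL_\psi(a\cdot x)\big)=-\eu(X)+\eu(W\cap X)=-\eu\big(X,\cL_\psi(a\cdot x)\big).$$
Thus the stalks of $\mathfrak F(K)$ and $\mathfrak F(\overline{\mathbb Q}_{\ell,X}[n-1])$ have the same Euler characteristic at every $a\neq0$. In particular $\mathfrak F(K)$ has generic rank $r$, and it is an intermediate extension. Its stalk at the generic point of a prime divisor is the space of inertia invariants. By Proposition \ref{local}, this space has dimension $r-1$ for the components of $D$, and $r$ for all other divisors. Zariski-Nagata purity now gives (i).

(ii) and (iii). Condition (a) has just been checked. A translation preserving $K$ preserves $X$, so (c) follows from Lemma \ref{dual} (ii). We next find a perverse sheaf $P$ as in Lemma \ref{phase} (ii), defined over $E$, with $\mathfrak F(P)=\iota^*\cF_\chi[1]$ on $\mathbb G_m$.

Suppose $\chi^d\neq1$, and take $P=R\alpha_!K$. It is lisse outside the $c_i$, where $\Xb\cup H$ cuts out a relative normal crossing divisor on the pencil of hyperplanes. Its perverse cohomology sheaves of nonzero degree have Fourier transforms supported at $0$, so they are constant. By Lemma \ref{tame}, no perverse cohomology sheaf of $P$ has a constant constituent. So $P$ is perverse, and its rank is $\beta=|1-\eu(W\cap X)|=(d-1)^{n-1}$.

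Suppose $\chi^d=1$. Then $\cL_\chi(f)$ extends to a lisse sheaf on $\mathbb P^n-\Xb$. Let $\mathcal N$ be its extension by zero to $\mathbb P^n$, which is also its total direct image. The same holds on any linear subspace $\Lambda$ transversal to $\Xb$. By Artin vanishing and duality, $H^i(\Lambda,\mathcal N)=0$ for $i\neq\dim\Lambda$. Blow up the axis $A\cong\mathbb P^{n-2}$ of the pencil $\alpha\cdot x=cx_0$, and let $\overline P$ be the direct image on $\mathbb P^1$ of the pull-back of $\mathcal N[n]$. The preimage of $\Xb$ is a smooth divisor whose complement is affine over $\mathbb P^1$, so $\overline P$ is perverse. It is lisse outside the $c_i$, and
$$H^{-1}(\mathbb P^1_\Omega,\overline P)=H^{n-1}(\mathbb P^n_\Omega,\mathcal N)\oplus H^{n-3}(A_\Omega,\mathcal N)(-1)=0.$$
Hence $P=\overline P|_{\mathbb A^1}$ has no constant subobject. Applying this to $\chi^{-1}$ and dualizing, it has no constant quotient. It differs from $R\alpha_!K$ by a constant complex, and its rank is
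$$\beta=|\eu(H-X_\infty)|=\frac{(d-1)^n-(-1)^n}d>0.$$

In both cases, the total dimensions of the vanishing cycles of $P$ at the $c_i$ add up to $r$ by Lemma \ref{phase} (i). They are equal because the $c_i$ are conjugate over $E$, so each is $1$. Lemma \ref{phase} now gives (b) and (iii).
\end{proof}

By (\ref{dict}), we have $\cF_\chi\cong\cF_\chi^\vee\otimes\cL_v$ if and only if $\chi^2=1$ and $X=v-X$. Suppose this holds with $v=0$, so that $f(-x)=(-1)^df(x)$. The fibre of $\cF_\chi$ at $a$ is an isotypic component of $H^n_c$ of the covering
$$y^2=f(x)\neq0,\qquad z^q-z=a\cdot x.$$
Over $\bar k$, this covering has the automorphism $\theta(x,y,z)=(-x,(\sqrt{-1})^dy,-z)$, whose square acts on our component by $(-1)^d$. As in Section 2, $\langle u,w\rangle=\Tr(u\cup\theta^*w)$ is a nondegenerate pairing invariant under $G_\chi$, and
\begin{equation}\label{sign}
\langle w,u\rangle=\Tr\big(\theta^*w\cup(\theta^*)^2u\big)=(-1)^{n+d}\langle u,w\rangle.
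\end{equation}

\begin{proposition}\label{inf}
The group $G_\chi$ is infinite.
\end{proposition}

\begin{proof}
Suppose it is finite. Then $\chi^d\neq1$ by Proposition \ref{twist} (iii), and the image of $I_0$ is generated by a nonscalar element $g_0$ of order prime to $p$. By Theorem \ref{crit}, $R$ is a finite irreducible complex reflection group, and it contains every element of $G_\chi$ of order prime to $p$. We have $r=6$ or $r\geq12$. By the classification of Shephard-Todd \cite{ST}, $R$ is imprimitive, or a Weyl group of type $A_r$ or $E_6$, or the group $G_{34}$ of rank $6$.

Suppose $R$ is imprimitive. In rank $\geq5$, such a group permutes a unique system of $r$ independent lines \cite[Section 2]{C}, so $G_\chi$ permutes them too. The decomposition group of $\mathbb G_{m,E}$ at $\infty$ permutes the $r$ distinct characters $\cL_\psi(c_it)$ of $I_\infty^w$ transitively. So it acts irreducibly, and hence transitively on the lines. The orbits of its normal subgroup $I^w_\infty$ have a common size, which is a power of $p$ dividing $r$. As $p\nmid r$, the lines are the eigenlines of $I_\infty^w$, and $I_\infty$ preserves each of them.

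The action of $\pi_1(\mathbb G_{m,\Omega})$ on the set of lines is therefore unramified at $\infty$ and tame at $0$, so it is trivial. Thus the image of $\pi_1(\mathbb G_{m,\Omega})$ is an abelian normal subgroup of $G_\chi$. Its prime-to-$p$ part is a quotient of the tame fundamental group of $\mathbb G_{m,\Omega}$, on which $\pi_1(\mathbb G_{m,E})$ acts trivially because $\bar k\subset E$. So $g_0$ is central in $G_\chi$. By Schur's lemma it is a scalar, a contradiction.

Suppose $R$ is of type $A_r$ or $E_6$. It preserves a nonzero symmetric form, and its invariant bilinear forms are the multiples of this one. By Theorem \ref{crit} (i), we get $\cF_\chi\cong\cF_\chi^\vee\otimes\cL_v$ for some $v$. So $\chi^2=1$, and after a translation (\ref{sign}) shows that $n+d$ is even. As $\chi^d\neq1$, both $d$ and $n$ are odd. At $c=c_i$, the double covering $y^2=f(x)$ of the hyperplane $\alpha\cdot x=c$ acquires a nondegenerate double point, and its dimension $n-1$ is even. So the character of the vanishing cycles of $P$ at $c_i$ has order $2$. By Lemma \ref{phase} (i), the image of $I_\infty$ contains $-1$. But these Weyl groups do not contain $-1$.

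Suppose finally that $R=G_{34}$, so that $d=3$ and $n=2$. All pseudo-reflections of this group have order $2$, and all its traces lie in $\mathbb Q(\sqrt{-3})$. Let $\delta(a)$ be the cubic equation of $D$. The prime-to-$p$ part of $\det\cF_\chi$ has the same local monodromy along $D$ as the quadratic Kummer sheaf of $\delta$. The two are equal, since $\pi_1(V^\vee_{\bar k})$ has no nontrivial character of order prime to $p$. As $\delta(t\alpha)=t^3\delta(\alpha)$, we get $\det g_0=-1$. The eigenvalues of $g_0$ are $1,1,1,1,\zeta,\zeta$, so $\zeta^2=-1$ and $\Tr g_0=4+2\zeta\notin\mathbb Q(\sqrt{-3})$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IV}]
The sheaf $\cF_\chi$ has the stated traces by the trace formula. Part (i) follows from Propositions \ref{twist} and \ref{inf} and Theorem \ref{crit} (iv). In (ii), formula (\ref{sign}) and Theorem \ref{crit} (iii) give $G_\chi=\mathrm{Sp}_r$ for $n+d$ odd, and $\mathrm{SO}_r\subset G_\chi\subset\mathrm O_r$ for $n+d$ even. In the latter case $G_\chi=\mathrm O_r$, because an orthogonal pseudo-reflection has determinant $-1$.
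\end{proof}

\end{document}
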